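# Uphill drift of a single-file tracer with direct and hydrodynamic interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tracer at the junction of two single-file channels in equilibrium drifts toward the dilute channel, although no current flows. This effect has been derived for point particles that interact only through their ordering. We prove it for particles of finite size with nearest-neighbor potentials and finite-range hydrodynamic interactions, at any density. The drift is $\langle Y(t)\rangle\simeq Ct^{1/4}$, where $C$ is given exactly by the density, compressibility and collective mobility of each channel. The rescaled trajectory converges to a piecewise linear function of fractional Brownian motion. Without hydrodynamic interactions, the finite-time error is $O(t^{1/8})$. We also obtain the tracer's law for a fixed initial configuration, and find that quenched and crystalline statistics differ at a junction.

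---

In single-file diffusion (SFD), particles keep their order and the mean-squared displacement (MSD) of a tracer grows as $t^{1/2}$ [1,2]. In a uniform channel the amplitude is known for interacting colloids [3]. Macroscopic fluctuation theory, which assumes local equilibrium, has recently given further results for general pair potentials [4] and for channels of finite width [5].

Less is known about inhomogeneous channels. For ideal particles, small-scale disorder only renormalizes the diffusion constant [6], but a single step has a qualitative effect. Sorkin and Dean [7] found that a tracer at a potential step drifts uphill as $t^{1/4}$ in equilibrium. Their calculation relabels independent particles, so it cannot accommodate interactions. They listed finite particle size, hydrodynamic effects and finite-time corrections as open problems.

In this letter we solve the junction problem with the first two effects included, and we bound the finite-time corrections. We work directly with the microscopic dynamics and assume neither local equilibrium nor a boundary condition at the junction. Complete proofs are in the Supplementary Material.

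***Theory.***— Set $k_{\rm B}T=1$. Particles $x_1<\dots<x_N$ occupy two channels, L ($x<0$) and R ($x>0$), with energy

$$H=\sum_i\phi(x_i)+\sum_iV_i(x_{i+1}-x_i)+p_{\rm R}x_N-p_{\rm L}x_1. \tag{1}$$

The potential $\phi$ equals $\phi_j$ in channel $j={\rm L,R}$. The bond energy $V_i$ is $V_j$ inside channel $j$, and $V_0$ for the bond across the origin. The pressures $p_j>0$ confine the file, and reflection enforces $x_1<0<x_N$. The probability density obeys $\partial_tP=\nabla\cdot\mathsf M(\nabla P+P\nabla H)$, where $\mathsf M$ is the mobility matrix. We make two assumptions.

**(i)** Each of $V_{\rm L},V_{\rm R},V_0$ differs by a bounded function from one convex nonincreasing function $U:(0,\infty)\to[0,\infty]$, with $U\not\equiv\infty$. Hard-rod, square-well, Lennard-Jones, Yukawa and dipolar bonds all qualify.

**(ii)** $\mathsf M$ is symmetric, with eigenvalues bounded above and away from zero uniformly in $N$. There is a range $K_0$ such that $\mathsf M_{ik}=0$ for $|i-k|>K_0$. When particles $i-K_0,\dots,i+K_0$ lie in one channel, row $i$ is a fixed, channel-dependent function of the gaps between them.

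Without hydrodynamic interactions, $\mathsf M_{ik}=D_j\delta_{ik}$ for particle $i$ in channel $j$. We call this the *diagonal case*. The model of Ref. [7] is the diagonal case with $V_i=0$.

The gaps in channel $j$ have the equilibrium density

$$\nu_j(r)=z_j^{-1}e^{-V_j(r)-p_jr}, \tag{2}$$

with mean $\bar r_j=1/\rho_j$ and variance $s_j^2$. The chemical potentials of the two channels are taken equal,

$$e^{-\phi_{\rm L}}z_{\rm L}=e^{-\phi_{\rm R}}z_{\rm R}. \tag{3}$$

The system starts in equilibrium, and $Y(t)$ is the position of the particle that is initially closest to the origin on its left.

Each channel has a compressibility $\chi_j=\rho_j^3s_j^2$ and a collective mobility of Varadhan–Spohn form [8,9],

$$D_j=\inf_f\Big\langle\sum_k(1+f^\sharp_0)\,\mathsf M_{0k}\,(1+f^\sharp_k)\Big\rangle_j,\qquad f^\sharp_k=\frac{\partial}{\partial x_k}\sum_if_i. \tag{4}$$

The average is over an infinite homogeneous file. The function $f$ depends on finitely many gaps and is smooth and bounded with bounded derivatives, and $f_i$ is its translate to particle $i$. In the diagonal case Eq. (4) returns the bare $D_j$. Define an impedance for each channel and a variance,

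$$Z_j=(\rho_jD_j\chi_j)^{-1/2},\qquad \Sigma_t^2=\frac{4}{Z_{\rm L}+Z_{\rm R}}\sqrt{\frac t\pi}. \tag{5}$$

The initial configuration enters through one number,

$$\Phi_t=\sum_ih_t(x_i(0))-\int\rho\,h_t\,dx,\qquad h_t(x)=-\frac{{\rm sign}(x)\,Z_j}{Z_{\rm L}+Z_{\rm R}}\,{\rm erfc}\sqrt{\frac{\chi_jx^2}{4\rho_jD_jt}}, \tag{6}$$

where $j$ is the channel containing $x$ and $\rho=\rho_j$ there. Finally, let

$$g(J)=g_+J+g_-|J|,\qquad g_\pm=\tfrac12(\rho_{\rm R}^{-1}\pm\rho_{\rm L}^{-1}).$$

This is the map from current to displacement found in Ref. [7].

**Theorem.** *Assume (i) and (ii), and let $t\ge2$ and $N\ge t^2$. On a possibly enlarged probability space there is a standard normal variable $\mathcal N$, independent of the initial configuration, such that*

$$Y(t)=g\big(\Phi_t+2^{-1/4}\Sigma_t\,\mathcal N\big)+o(t^{1/4}). \tag{7}$$

*To the same accuracy, $\Phi_t$ is a centered Gaussian variable of variance $(1-2^{-1/2})\Sigma_t^2$. Both errors are in root mean square and uniform in $N$. In the diagonal case they are $O(t^{1/8})$.*

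*As $\lambda\to\infty$ with $N/\lambda^2\to\infty$, the finite-dimensional distributions of $\lambda^{-1/4}Y(\lambda t)$ converge to those of $g(\Sigma_1B(t))$, where $B$ is standard fractional Brownian motion with Hurst index $1/4$.*

The limit is an oscillating Gaussian process in the sense of Ref. [10]. Since Eq. (7) holds in mean square, it gives the drift and the MSD:

$$\langle Y(t)\rangle\simeq\Big(\frac1{\rho_{\rm R}}-\frac1{\rho_{\rm L}}\Big)\sqrt{\frac{2}{Z_{\rm L}+Z_{\rm R}}}\;\frac{t^{1/4}}{\pi^{3/4}}, \tag{8}$$

$$\langle Y^2(t)\rangle_{\rm c}\simeq\big[g_+^2+(1-2/\pi)g_-^2\big]\Sigma_t^2. \tag{9}$$

In the diagonal case the corrections are $O(t^{1/8})$ and $O(t^{3/8})$, respectively.

The drift always points toward the dilute channel, and hydrodynamic interactions change only its size. Suppose $V_{\rm L}=V_{\rm R}$ and $\phi_{\rm R}>\phi_{\rm L}$. Both $z_j$ and $\bar r_j$ decrease with pressure, so Eq. (3) gives $\rho_{\rm R}<\rho_{\rm L}$. The drift is then uphill for every admissible interaction, attractive or repulsive. The bond energy $V_0$ and the mobility at the junction drop out of the limit.

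Equation (7) also separates the thermal average $\langle\cdot\rangle_{\rm th}$ from the average over initial configurations, denoted by an overline. To leading order, $\langle Y\rangle_{\rm th}$ is an increasing function of $\Phi_t$ that takes both signs. The drift is therefore not self-averaging: a nonvanishing minority of configurations drift toward the dense channel. With $\kappa=1-2^{-1/2}$, the quenched MSD is

$$\overline{\langle Y^2\rangle_{\rm th}-\langle Y\rangle_{\rm th}^2}\simeq\Big\{\frac{g_+^2}{\sqrt2}+\Big[1-\frac2\pi\big(\sqrt{1-\kappa^2}+\kappa\arcsin\kappa\big)\Big]g_-^2\Big\}\Sigma_t^2. \tag{10}$$

Reference [7] identifies quenched with crystalline statistics. Its crystalline factors, $2^{-1/4}$ for the drift and $2^{-1/2}$ for the MSD, follow from Eq. (7) on conditioning $\Phi_t/t^{1/4}$ to lie in a small interval around zero. A typical configuration, however, has $\Phi_t\sim t^{1/4}$, and $g$ is nonlinear. The quenched mean drift is thus Eq. (8), without the factor $2^{-1/4}$. The coefficient of $g_-^2$ in Eq. (10) is $0.336$, compared with the crystalline value $0.257$.

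***Examples.***— For ideal particles, $Z_j^{-1}=\rho_j\sqrt{D_j}$, and Eqs. (8) and (9) reproduce the ideal-gas results of Ref. [7]. For hard rods of length $d$,

$$\rho_j^{-1}=d+p_j^{-1},\qquad Z_j^{-1}=\rho_j(1-\rho_jd)\sqrt{D_j},\qquad p_{\rm L}e^{p_{\rm L}d+\phi_{\rm L}}=p_{\rm R}e^{p_{\rm R}d+\phi_{\rm R}}.$$

Now take the diagonal case, with channels that differ only by a small step $\Delta\phi=\phi_{\rm R}-\phi_{\rm L}$. To first order in $\Delta\phi$, Eq. (8) becomes

$$\langle Y(t)\rangle\simeq\Delta\phi\;\mathcal S^{5/4}\,\frac{(Dt)^{1/4}}{\pi^{3/4}\sqrt\rho}, \tag{11}$$

where $\mathcal S=\chi/\rho$ is the structure factor at zero wave number. Hard rods thus reduce the ideal-gas drift by $(1-\rho d)^{5/2}$. Attractions that make $\mathcal S>1$ enhance it.

***Conclusions.***— Drift without current persists in dense interacting files, and its amplitude depends only on three bulk quantities per channel. The theorem does not cover potentials beyond nearest neighbors or an exact lattice start for interacting particles. It gives no convergence rate when hydrodynamic interactions are present.

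---

# Supplementary Material

## SI. Analytical calculations

We construct an approximate solution of the backward equation and show that its residual is small. Correctors for a configuration-dependent mobility go back to Varadhan [8]; see Ref. [11] for their quantitative use in homogeneous continuum systems. Flows also appear in the variational principle of Ref. [12]. Here the flows are built explicitly from the independent gaps, which lets us carry them through the junction.

The dynamics $X_t$ is the reversible diffusion with generator $\mathcal L$ and Dirichlet form $\mathcal E(F,F')=\langle\nabla F\cdot\mathsf M\nabla F'\rangle$, closed from smooth compactly supported functions on $\mathbb R^N$ [13]. Test functions $F$ belong to that class.

We write $\|\cdot\|$ for the root-mean-square norm, with $\|e\|^2=\sum_k\langle e_k^2\rangle$ for vectors. Constants $C,c>0$ do not depend on $N$ or $t$. Throughout, $\ell\ge1$ is a length with $N\ge c\ell^3$, and

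$$[F]=\|\nabla F\|+\|F\|/\ell.$$

### A. Equilibrium measure

Let $n$ be the number of particles in channel R. Label them outward as $y_1<\dots<y_n$, and put $b=y_1$ and $r_k=y_{k+1}-y_k$. Let $-a$ be the position of the first particle on the left.

In these variables $e^{-H}$ factorizes, and by Eq. (3) its mass is the same for every $n$. Hence $n$ is uniform on $\{1,\dots,N-1\}$. Given $n$, the gaps are independent with densities $\nu_j$, and $(a,b)$ is independent of them with density

$$q(a,b)\propto e^{-V_0(a+b)-p_{\rm L}a-p_{\rm R}b}.$$

We write arguments for the right channel and omit its index. The left channel follows by reflection. The sequence $r_k$ is extended to all $k\in\mathbb Z$ by independent copies. Assumption (i) has three consequences.

*Poincaré inequality.* Every log-concave probability density satisfies ${\rm Var}f\le C\|\nabla f\|^2$ [14]. This property survives multiplication by a function bounded above and below, so it holds for $q$, $\nu_j$ and their finite products. By the Riesz theorem, a mean-zero function $\gamma$ of finitely many of these variables has a representation

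$$\langle\gamma f\rangle=\langle\eta\cdot\nabla f\rangle,\qquad\|\eta\|\le C\|\gamma\|, \tag{S1}$$

where $\eta$ and $\nabla$ involve only those variables.

*Trace inequality.* Since $U$ is nonincreasing, $q(a,b)\ge c\,\nu(b)$ for $a\le1$. Using $|f(0,b)|\le\int_0^1(|f|+|\partial_af|)\,da$, we get

$$\Big|\int f(0,b)\,\nu(b)\,db\Big|\le C\big(\|f\|_q+\|\nabla f\|_q\big). \tag{S2}$$

*Integration by parts.* Define the Stein kernel $w(r)=[s^2\nu(r)]^{-1}\int_r^\infty(r'-\bar r)\nu(r')\,dr'$. Fubini's theorem gives

$$\langle wf'\rangle=s^{-2}\langle(r-\bar r)f\rangle,\qquad\langle w\rangle=1. \tag{S3}$$

Moreover $0\le w\le C(1+r)$. For $r\ge\bar r$ this follows from $\nu(r')\le C\nu(r)e^{-p(r'-r)}$ for $r'>r$. For $r<\bar r$, write the integral as $\int_0^r(\bar r-r')\nu(r')\,dr'$ and use $\nu(r')\le C\nu(r)$ for $r'<r$.

### B. Linear statistics

For a function $h$ on $[0,\infty)$, write $h_k=h((k-1)\bar r)$.

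**Lemma 1.** *If $|h|+\ell|h'|\le Ce^{-x/\ell}$, then $\sum_k\|h(y_k)-h_k\|^2\le C$, and in root mean square*

$$\sum_{k\le n}h(y_k)-\rho\int_0^\infty h\,dx=-\rho\sum_{k<n}h_k(r_k-\bar r)+O(1).$$

*Proof.* The fourth moment of $y_k-(k-1)\bar r$ is $O(k^2)$, and $\langle e^{-4y_k/\ell}\rangle\le Ce^{-ck/\ell}$. The mean value theorem and the Cauchy–Schwarz inequality give $\|h(y_k)-h_k\|\le C\ell^{-1}\sqrt k\,e^{-ck/\ell}$. This proves the first claim.

For the infinite sequence,

$$\int_0^\infty h\,dx=\sum_kh(y_k)r_k+O\Big(b+\ell^{-1}\sum_kr_k^2e^{-y_k/\ell}\Big),$$

and the remainder has norm $O(1)$. Thus $\sum h(y_k)-\rho\int h=-\rho\sum h(y_k)(r_k-\bar r)+O(1)$. The terms $(h(y_k)-h_k)(r_k-\bar r)$ are orthogonal, so replacing $h(y_k)$ by $h_k$ costs $O(1)$.

Truncating the sums at a given $n$ costs at most $C\ell e^{-cn/\ell}$. The mean square of this over $n$ is $O(\ell^3/N)=O(1)$. ∎

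### C. Integration by parts along the file

In this section $n$ is fixed and averages are conditional on it. The constants do not depend on $n$, so the bounds can afterwards be averaged over $n$ by the Cauchy–Schwarz inequality.

Let $\partial_k=\partial/\partial y_k$ and $T_k=\sum_{i=k}^n\partial_i$. In gap variables, $T_1=\partial/\partial b$ and $T_{k+1}=\partial/\partial r_k$.

Suppose velocities $\xi_i$, $i\ge k$, satisfy $\xi_{i+1}-\xi_i=c_iw(r_i)$, where $c_i$ does not depend on $r_i,r_{i+1},\dots$. Summation by parts and Eq. (S3) give

$$\sum_{i=k}^n\langle\xi_i\partial_iF\rangle=\langle\xi_kT_kF\rangle+s^{-2}\Big\langle F\sum_{i=k}^{n-1}c_i(r_i-\bar r)\Big\rangle. \tag{S4}$$

The terms $c_i(r_i-\bar r)$ are mutually orthogonal. Put $\epsilon=1/(\ell\langle w^2\rangle)$, so that $\langle(1-\epsilon w)^2\rangle\le1-\epsilon$.

**Lemma 2.** *If $\gamma$ does not depend on $r_i$ for $i\ge k+m$, where $m\ge0$, then*

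$$|\langle\gamma T_kF\rangle|\le C(\ell+m)^{1/2}\|\gamma\|\,[F].$$

*Proof.* For $m=0$, take $\xi_k=\gamma$ and $c_i=-\epsilon\xi_i$ in Eq. (S4). Then $\|\xi_i\|^2\le(1-\epsilon)^{i-k}\|\gamma\|^2$, so $\|\xi\|\le C\ell^{1/2}\|\gamma\|$, and the claim follows. For $m>0$, use also $|(T_k-T_{k+m})F|\le m^{1/2}|\nabla F|$. ∎

The bound improves when $\gamma$ is local and has mean zero.

**Lemma 3.** *Let $\langle\gamma\rangle=0$. Suppose that either $\gamma=\gamma(a,b)$ and $k=1$, or $\gamma$ depends only on gaps $r_i$ with $|i-k|\le K$ and $1\le i<n$. Then*

$$|\langle\gamma T_kF\rangle|\le C_K\ell^{1/4}\|\gamma\|\,[F].$$

*Proof.* Increasing $k$ by $K+1$ costs $C_K\|\gamma\|\|\nabla F\|$. We may therefore assume that $\gamma$ does not depend on $r_k,r_{k+1},\dots$.

Let $m=\lceil\ell^{1/2}\rceil$. If $k+m>n$, then $|T_kF|\le m^{1/2}|\nabla F|$ and we are done. Otherwise take $\xi_k=\gamma$, with $c_i=-\gamma/m$ for $k\le i<k+m$ and $c_i=0$ afterwards. Equation (S4) becomes

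$$\langle\gamma T_kF\rangle=\sum_{i=k}^{k+m-1}\langle\xi_i\partial_iF\rangle+\langle\xi_{k+m}T_{k+m}F\rangle+\langle\gamma QF\rangle,\qquad Q=\frac1{ms^2}\sum_{i=k}^{k+m-1}(r_i-\bar r).$$

The first term is at most $Cm^{1/2}\|\gamma\|\|\nabla F\|$.

Since $\langle w\rangle=1$, we have $\|\xi_{k+m}\|\le Cm^{-1/2}\|\gamma\|$. Lemma 2 then bounds the second term by $C(\ell/m)^{1/2}\|\gamma\|[F]$.

In the third term, apply Eq. (S1) in the variables of $\gamma$, on which $Q$ does not depend. This gives boundedly many terms $\langle Q\eta'\,TF\rangle$. Here $\eta'$ is a component of $\eta$, and $T$ is some $T_i$ with $|i-k|\le2K+1$, or the left-channel analogue of $T_1$. Since $\|Q\eta'\|\le C_Km^{-1/2}\|\gamma\|$, Lemma 2 bounds each of them by $C_K(\ell/m)^{1/2}\|\gamma\|[F]$. ∎

**Lemma 4.** *For deterministic $v_k$, with $v'_k=v_{k+1}-v_k$,*

$$\Big|\sum_{k\le n}v_k\langle\partial_kF\rangle-v_1\langle T_1F\rangle-s^{-2}\Big\langle F\sum_{k<n}v'_k(r_k-\bar r)\Big\rangle\Big|\le C\Big(\ell\sum_kv_k'^2\Big)^{1/2}[F].$$

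*Proof.* In Eq. (S4) take $\xi_k=v_k+e_k$, with $e_1=0$ and $c_k=v'_k-\epsilon e_k$. Then

$$e_{k+1}=\big(1-\epsilon w(r_k)\big)e_k+v'_k\big(w(r_k)-1\big).$$

By induction $\langle e_k\rangle=0$, so $\|e_{k+1}\|^2\le(1-\epsilon)\|e_k\|^2+Cv_k'^2$. Summing gives $\|e\|^2\le C\ell\sum v_k'^2$. The terms of Eq. (S4) that contain $e$ are at most $\|e\|(\|\nabla F\|+\epsilon\|F\|/s)$. ∎

### D. Passage through the junction

Let $T_{\rm R}=\partial/\partial b$ and $T_{\rm L}=-\partial/\partial a$. These translate the two halves of the file rigidly to the right. The next lemma says that the rigid motion carrying unit flux in both channels almost preserves equilibrium. The average now includes $n$.

**Lemma 5.** $\ |\langle(\bar r_{\rm L}T_{\rm L}+\bar r_{\rm R}T_{\rm R})F\rangle|\le C\ell^{1/4}[F]$.

*Proof.* For $f=f(a,b)$ define

$$\Lambda(f)=\int f(0,b)\,\nu_{\rm R}(b)\,db-\int f(a,0)\,\nu_{\rm L}(a)\,da.$$

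This functional vanishes on constants. By Eq. (S2) and the Poincaré inequality, it is bounded by $C\|\nabla f\|_q$. Hence $\Lambda(f)=\langle\theta_a\partial_af+\theta_b\partial_bf\rangle$ for square-integrable functions $\theta_a,\theta_b$ of $(a,b)$.

Taking $f=a$ and $f=b$ gives $\langle\theta_a\rangle=-\bar r_{\rm L}$ and $\langle\theta_b\rangle=\bar r_{\rm R}$. Lemma 3, applied to the centered parts of $\theta_a$ and $\theta_b$, yields

$$\langle(\bar r_{\rm L}T_{\rm L}+\bar r_{\rm R}T_{\rm R})F\rangle=\frac1{N-1}\sum_{n=1}^{N-1}\Lambda(f_n)+O(\ell^{1/4})[F],$$

where $f_n(a,b)=\langle F\,|\,n,a,b\rangle$.

Let $\bar F_n$ be the mean of $F$ when one particle sits at the origin, with $n$ independent $\nu_{\rm R}$ gaps on its right and $N-1-n$ independent $\nu_{\rm L}$ gaps on its left. Then $\Lambda(f_n)=\bar F_n-\bar F_{n-1}$, so the sum telescopes to $\bar F_{N-1}-\bar F_0$.

Lemma 2 bounds $\|\nabla f_n\|_q$ by $C\ell^{1/2}$ times the norm $[F]$ conditioned on $n$. That conditional norm is at most $N^{1/2}[F]$. By Eq. (S2), $|\bar F_0|+|\bar F_{N-1}|\le C\ell N^{1/2}[F]$. After division by $N-1$ this is at most $C[F]$. ∎

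### E. Hydrodynamic interactions

In the infinite homogeneous file, let $\psi_k$ denote a function $\psi$ of the gaps as seen from particle $k$. The map $\psi\mapsto\sum_k\mathsf M_{0k}\psi_k$ is a symmetric operator on $L^2$, also written $\mathsf M$. By stationarity it has the spectral bounds of (ii).

Let $\mathcal P$ be the $L^2$ closure of the functions $f^\sharp$. They have mean zero, because $\sum_i\partial_if=0$ for any function of the gaps. The minimum in Eq. (4) is attained at some $\psi^*\in\mathcal P$, and $D>0$. The Euler–Lagrange equation is

$$\mathsf M(1+\psi^*)=D+\omega,\qquad\langle\omega\rangle=0,\qquad\omega\perp\mathcal P. \tag{S5}$$

In the diagonal case $\psi^*=\omega=0$.

**Lemma 6.** *Fix $A$ and condition on $n$. As $\ell\to\infty$, uniformly in $F$, $n$ and $m\le\min(n,A\ell)$,*

$$\Big|\sum_{i\le m}\langle\omega_i\partial_iF\rangle\Big|\le o(\ell^{1/2})\,[F].$$

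*Proof.* The case $m=1$ is trivial. Otherwise let $f$ and $\hat\omega_i$ be the conditional expectations of $F$ and $\omega_i$ given $r_1,\dots,r_{m-1}$. By Eq. (S5) and stationarity,

$$0=\langle\omega f^\sharp\rangle=\sum_{i=1}^m\langle\omega_i\partial_if\rangle.$$

For $1<i<m$, $\partial_if$ is the conditional expectation of $\partial_iF$. For $i=1$ and $i=m$ it is that of $-T_2F$ and $T_mF$, respectively. Therefore

$$\sum_{1<i<m}\langle\hat\omega_i\partial_iF\rangle=\langle\hat\omega_1T_2F\rangle-\langle\hat\omega_mT_mF\rangle. \tag{S6}$$

Let $\omega^{(K)}$ be the conditional expectation of $\omega$ given the $K$ nearest gaps on each side. Then $\delta_K=\|\omega-\omega^{(K)}\|\to0$, and

$$\sum_{i\le m}\|\omega_i-\hat\omega_i\|^2\le2\sum_{K\le m}\delta_K^2=o(\ell).$$

So the left side of Eq. (S6) differs from the required sum by $o(\ell^{1/2})\|\nabla F\|$.

On the right side, each of $\hat\omega_1$ and $\hat\omega_m$ is within $\delta_K$ of a mean-zero function of at most $K$ gaps adjacent to that particle. Lemmas 2 and 3 bound the right side by $(C_A\delta_K\ell^{1/2}+C_K\ell^{1/4})[F]$. Let $\ell\to\infty$ and then $K\to\infty$. ∎

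### F. Approximate solution of the backward equation

Let $1\le\tau\le t+1$, $\ell=\sqrt\tau$ and $G=\Theta+h_\tau$, where $\Theta$ is the Heaviside function. By Eqs. (5) and (6), $G$ is continuous and

$$\chi\,\partial_\tau G=\rho DG''\quad(x\ne0),\qquad\rho DG'(0^\pm)=I_\tau\equiv\frac1{(Z_{\rm L}+Z_{\rm R})\sqrt{\pi\tau}}. \tag{S7}$$

Fix $\delta>0$ and choose, for each channel, $f$ with $\|f^\sharp-\psi^*\|\le\delta$. In the diagonal case take $f=0$ and $\delta=0$. Define

$$u_\tau=\sum_iG(x_i)-\int\rho\,h_\tau\,dx+\sum_iG'(x_i)\min(|x_i|,1)\,f_i. \tag{S8}$$

In the last sum, $f_i$ is the function for the channel containing $x_i$. Terms that need gaps beyond the ends of the file are omitted.

The function $u_\tau$ is bounded and Lipschitz, so it lies in the domain of $\mathcal E$. The last sum has norm at most $C_\delta$, and its $\tau$ derivative has norm at most $C_\delta\ell^{-2}$.

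With $G'_k=G'((k-1)\bar r)$, differentiation gives

$$\partial_ku_\tau=G'_k(1+f^\sharp_k)+e_k,\qquad\|e\|\le C_\delta/\ell. \tag{S9}$$

The error $e$ has three sources, each of norm $O(1/\ell)$:

- derivatives falling on the prefactor of $f_i$;
- the replacement of $G'(y_i)$ by $G'_k$ for bounded $|i-k|$, which Lemma 1 controls;
- particles near the junction or the ends, whose mean number is bounded and for which all terms are $O(1/\ell)$.

Since $\sum_kG_k'^2\le C/\ell$, assumption (ii) and Eq. (S5) give

$$(\mathsf M\nabla u_\tau)_k=G'_k(D+\omega_k)+\tilde e_k,\qquad\|\tilde e\|\le C\delta\ell^{-1/2}+C_\delta/\ell. \tag{S10}$$

**Lemma 7.** *For all $F$ in the domain of $\mathcal E$,*

$$|\mathcal E(u_\tau,F)+\langle F\,\partial_\tau u_\tau\rangle|\le\zeta_\tau\,\tau^{-1/4}[F],$$

*where $\zeta_\tau$ is bounded, independent of $N$, and satisfies $\limsup_{\tau\to\infty}\zeta_\tau\le C\delta$. In the diagonal case $\zeta_\tau=C\tau^{-1/8}$.*

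*Proof.* By density it suffices to take $F$ smooth. Insert Eq. (S10) into $\mathcal E(u_\tau,F)$. The term $\tilde e$ already satisfies the claimed bound.

For the term containing $\omega$, note that $G'_k$ is positive and decreasing, with $G'_1=O(1/\ell)$. Summation by parts and Lemma 6 bound the part $k\le A\ell$ by $o(\ell^{-1/2})[F]$. The rest is at most $Ce^{-cA}\ell^{-1/2}\|\nabla F\|$. As $A$ is arbitrary, the whole term is $o(\ell^{-1/2})[F]$.

For the remaining term, apply Lemma 4 with $v_k=DG'_k$. Its error is $O(1/\ell)[F]$. By Eq. (S7) and $\chi=\rho^3s^2$,

$$v_1=I_\tau\bar r,\qquad s^{-2}v'_k=\rho\,(\partial_\tau G)_k+O(\ell^{-3}e^{-ck/\ell}).$$

Apply Lemma 1 to $\ell^2\partial_\tau G$. It shows that $s^{-2}\sum v'_k(r_k-\bar r)$ equals minus the right-channel part of $\partial_\tau u_\tau$, up to $O(\ell^{-2})$ in norm.

Adding the two channels, this term and $\langle F\partial_\tau u_\tau\rangle$ together equal

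$$I_\tau\,\langle(\bar r_{\rm L}T_{\rm L}+\bar r_{\rm R}T_{\rm R})F\rangle+O(1/\ell)[F].$$

By Lemma 5 this is $O(\ell^{-3/4})[F]$. ∎

### G. Statistics of the current

The integrated current through the origin is $J(t)=n(X_t)-n(X_0)$.

Let $W_\tau=e^{(\tau-1)\mathcal L}u_1$ be the exact solution and put $\Delta_\tau=W_\tau-u_\tau$. Lemma 7 with $F=\Delta_\tau$ gives

$$\tfrac12\partial_\tau\|\Delta\|^2+\mathcal E(\Delta,\Delta)\le\zeta_\tau\tau^{-1/4}\big(\|\nabla\Delta\|+\tau^{-1/2}\|\Delta\|\big).$$

Using $\mathcal E(\Delta,\Delta)\ge c\|\nabla\Delta\|^2$, Young's inequality and $\Delta_1=0$, we obtain

$$\sup_\tau\|\Delta_\tau\|^2+\int\mathcal E(\Delta,\Delta)\,d\tau\le C\int\zeta_\tau^2\tau^{-1/2}d\tau+C\Big(\int\zeta_\tau\tau^{-3/4}d\tau\Big)^2\equiv\mathcal R_t^2, \tag{S11}$$

where $\tau$ runs over $[1,t+1]$. Thus $\mathcal R_t\le(C\delta+o(1))t^{1/4}$ in general, and $\mathcal R_t\le Ct^{1/8}$ in the diagonal case.

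Let $\mathbf m$ be the martingale part of $X$, whose quadratic variation is $2\mathsf M\,dt$. For $F$ in the domain of $\mathcal E$, the martingale part of $F(X)$ is $\int\nabla F\cdot d\mathbf m$ [13]. Since $W$ solves the backward equation,

$$u_1(X_t)=W_{t+1}(X_0)+\int_0^t\nabla W_{t+1-t'}(X_{t'})\cdot d\mathbf m_{t'}.$$

By Eq. (S11) and stationarity, replacing $W$ by $u$ costs $O(\mathcal R_t)$. Also, $u_1-n$ and $u_{t+1}-n-\Phi_t$ have norms at most $C_\delta$. Therefore

$$J(t)=\Phi_t+\mathcal M_t+O(\mathcal R_t+C_\delta),\qquad\mathcal M_t=\int_0^t\nabla u_{t+1-t'}(X_{t'})\cdot d\mathbf m_{t'}. \tag{S12}$$

*Thermal part.* The quadratic variation of $\mathcal M_t$ is $2\int\Gamma_\tau\,d\tau$, where $\Gamma_\tau=\nabla u_\tau\cdot\mathsf M\nabla u_\tau$ is evaluated at $X_{t+1-\tau}$. By Eq. (S9), up to $C_\delta\ell^{-3/2}$ in mean absolute value, $\Gamma_\tau$ is the sum over both channels of

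$$\sum_kG_k'^2\,\big\{(1+f^\sharp)\,\mathsf M(1+f^\sharp)\big\}_k.$$

The expression in braces is bounded, depends on finitely many gaps, and has mean $D+O(\delta^2)$. The sum therefore has fluctuations of order $(\sum G_k'^4)^{1/2}=O(\ell^{-3/2})$. Direct integration gives $\int\rho DG'^2dx=[(Z_{\rm L}+Z_{\rm R})\sqrt{2\pi\tau}]^{-1}$. Hence

$$\Big\langle\Big|2\int\Gamma_\tau\,d\tau-2^{-1/2}\Sigma_t^2\Big|\Big\rangle\le C\delta^2t^{1/2}+C_\delta t^{1/4}. \tag{S13}$$

By the Dambis–Dubins–Schwarz theorem [15], $\mathcal M_t$ is a Brownian motion $\mathcal B$, independent of $X_0$, evaluated at the stopping time $2\int\Gamma_\tau d\tau$. For integrable stopping times,

$$\langle(\mathcal B_\sigma-\mathcal B_{\sigma'})^2\rangle=\langle|\sigma-\sigma'|\rangle. \tag{S14}$$

Thus $\mathcal M_t=2^{-1/4}\Sigma_t\mathcal N+O(\delta t^{1/4}+C_\delta t^{1/8})$, with $\mathcal N$ standard normal and independent of $X_0$.

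*Initial part.* By Lemma 1, $\Phi_t$ is within $O(1)$ of a sum of independent centered gaps with deterministic weights of size $O(e^{-ck/\sqrt t})$. Since $\int_0^\infty{\rm erfc}^2x\,dx=(2-\sqrt2)/\sqrt\pi$, the variance of this sum is

$$\int\chi h_t^2\,dx+O(1)=(1-2^{-1/2})\Sigma_t^2+O(1).$$

Skorokhod embedding [15] represents each centered term by a Brownian increment over a stopping time. That time has mean equal to the term's variance, and second moment at most $C$ times the term's fourth moment. The total time therefore has standard deviation $O(t^{1/4})$. By Eq. (S14), $\Phi_t$ is within $O(t^{1/8})$ of a Gaussian variable with the stated variance.

Letting $\delta\to0$ slowly with $t$, we conclude that

$$J(t)=\Phi_t+2^{-1/4}\Sigma_t\mathcal N+o(t^{1/4}), \tag{S15}$$

with error $O(t^{1/8})$ in the diagonal case. In particular, $\langle J^2\rangle\simeq\Sigma_t^2$.

*Several times.* Apply Eq. (S12) to each term of a linear combination of $J(\lambda t_1),\dots,J(\lambda t_m)$. The result is one weighted sum of initial gaps plus one martingale. The cross terms $\nabla u_\tau\cdot\mathsf M\nabla u_{\tau'}$ in its quadratic variation are estimated as above, with $G'_\tau G'_{\tau'}$ in place of $G'^2$. Their errors are bounded by those at $\min(\tau,\tau')$.

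The combination is thus Gaussian up to $o(\lambda^{1/4})$ in norm. Stationarity gives $\langle(J(t)-J(t'))^2\rangle=\langle J(|t-t'|)^2\rangle$, which identifies the limit as $\Sigma_1B$.

### H. Drift and mean-squared displacement

We pass from the current to the tracer by counting particles, as in Refs. [7,16,17]. If $J\ge1$, the tracer is at time $t$ the $J$th particle to the right of the origin. If $J\le0$, it is the $(1-J)$th particle to the left.

Let $S^*_k$ be the largest absolute partial sum of centered gaps among the first $k$ gaps on either side, at time $t$. Then

$$|Y(t)-g(J)|\le a+b+\bar r_{\rm R}+S^*_{|J|}.$$

The configuration at time $t$ is in equilibrium, so Doob's inequality gives $\langle(S^*_k)^8\rangle\le Ck^4$. Put $k_0=\lceil t^{1/4}\rceil$. By Chebyshev's inequality, $\Pr(|J|>2^ik_0)\le C4^{-i}$. Hölder's inequality, which needs no independence between $J$ and the gaps, then gives

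$$\langle(S^*_{|J|})^2\rangle\le Ck_0+\sum_{i\ge0}\langle(S^*_{2^{i+1}k_0})^8\rangle^{1/4}\Pr(|J|>2^ik_0)^{3/4}\le Ck_0\sum_{i\ge0}2^{-i/2}.$$

Therefore $\|Y(t)-g(J(t))\|\le Ct^{1/8}$. Since $g$ is Lipschitz, Eq. (S15) and the multi-time limit prove the theorem. ∎

Equations (8) and (9) are the mean and variance of $g(\Sigma_t\mathcal N_1)$, with $\mathcal N_1$ standard normal. For Eq. (10), two thermal histories with the same initial configuration give standard normals $\mathcal N_1,\mathcal N_2$ with correlation $\kappa=1-2^{-1/2}$. The quenched MSD is then $\Sigma_t^2\langle g(\mathcal N_1)^2-g(\mathcal N_1)g(\mathcal N_2)\rangle$. The result follows from $\langle\mathcal N_1|\mathcal N_2|\rangle=0$ and

$$\langle|\mathcal N_1\mathcal N_2|\rangle=\frac2\pi\big(\sqrt{1-\kappa^2}+\kappa\arcsin\kappa\big).$$
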